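# On Diffusions That Are Not Generated by Any Stochastic Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every Markov chain on a Borel space is a composition of independent random maps. We show that the continuous-time analogue fails for Itô diffusions, and we find the regularity at which it fails. For each pair of moduli violating the Watanabe–Yamada integral condition, we construct coefficients with these moduli whose martingale problem is well posed, but whose solutions cannot be realized on one filtered probability space measurably in the starting point, whatever the driving noise. If the modulus of the drift violates Osgood's condition, the example can be taken in dimension three with a smooth diffusion coefficient.

**Contents.** 1 Introduction · 2 Outline of main results · 3 Proof of main theorems · 4 Appendix

## 1 Introduction

Let $d,d'\ge1$ be integers, and let $b:\mathbf R^d\to\mathbf R^d$ and $\sigma:\mathbf R^d\to\mathbf R^{d\times d'}$ be bounded and continuous. Consider the equation

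$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x, \tag{1.1}$$

with generator $\mathcal L=\frac12\operatorname{tr}(\sigma\sigma^*\nabla^2)+b\cdot\nabla$. Suppose that the martingale problem for $\mathcal L$ is well posed, that is, for each $x$ all weak solutions have the same law. They then form a Feller diffusion [SV79], whose transition function we denote by $P_t$. We ask whether there are random maps $\varphi_{s,t}$ of $\mathbf R^d$, independent over disjoint time intervals, such that

$$\varphi_{r,t}=\varphi_{s,t}\circ\varphi_{r,s},\qquad P_{t-s}f(x)=\mathbf E f(\varphi_{s,t}(x)). \tag{1.2}$$

The maps need only be measurable, and the noise that drives them is not prescribed.

Formula (1.2) underlies the method of stochastic characteristics and the study of Markov processes as random dynamical systems [Ku90, Ar98]. In discrete time it is always available [Ki86, Chapter I]. Two selection theorems suggest that continuous coefficients might suffice in continuous time. Even without uniqueness, (1.1) has a Markov family of solutions [Kr73], and for $\sigma=0$ it has a measurable semiflow [CK20].

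Flows are usually obtained from pathwise uniqueness. This may come from regularity of the coefficients [WY71, Ku90, FZ05] or from non-degeneracy of the noise [Ve81, FGP10]. Le Jan and Raimond [LR04] instead build flows from consistent $n$-point motions, which requires no strong solution.

For this reason the classical counterexamples do not settle the question. Barlow's example [Ba82] excludes strong solutions of one particular equation, and that of Li and Scheutzow [LS11] excludes continuous flows. Tanaka's equation has no strong solution, yet it has a flow [LR06]. Walsh's Brownian motion cannot be driven by any Wiener process [Ts97], yet it too has a flow [Ha11]. To our knowledge, it has been open whether every well-posed equation (1.1) admits (1.2).

In this paper we show that it does not, and we determine the threshold. In dimensions $d\ge5$, all well-posed equations whose drift and diffusion coefficients have moduli $\rho_1$ and $\rho_2$ admit (1.2) if and only if

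$$I(\rho_1,\rho_2):=\int_0^1\frac{dr}{\rho_1(r)+\rho_2(r)^2/r}=\infty. \tag{1.3}$$

Sufficiency goes back to Watanabe and Yamada [WY71]; the new part is necessity. Our obstruction rules out every measurable family of weak solutions on a common stochastic basis. In particular, the selection theorems above have no counterpart for stochastic flows.

The examples contain a Markov chain, started at time $-\infty$, that forgets its past in law but whose copies cannot be brought together by an adapted coupling. This phenomenon belongs to Vershik's theory of non-standard filtrations [Ve95] and was brought to Wiener space in [DFST96]. Our chain uses iterated hashing, as in the authentication codes of [GN94], together with the leftover hash lemma [ILL89]. Rotational noise as a means of producing radial growth appears in [Sw01].

Section 2 fixes the terminology and states the results. Section 3 proves them, first the sufficiency of (1.3) and then the construction. Four elementary lemmas are collected in Section 4.

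## 2 Outline of main results

We write $[K]=\{0,\dots,K-1\}$ and $d_{TV}(\mu,\nu)=\sup_\Gamma|\mu(\Gamma)-\nu(\Gamma)|$. Two measures are *within $\eta$* if $d_{TV}\le\eta$. The letter $N$ stands for constants that may change from line to line. A *modulus* is a continuous, concave, non-decreasing function $\rho:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. In particular, $\rho(r)/r$ is non-increasing.

**Definition 2.1.** Suppose that the martingale problem for $\mathcal L$ is well posed.

1. A *realization from $x$* on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbf P)$ is an adapted process with $X_0=x$ a.s. and $\mathbf P(X_t\in\cdot\,|\mathcal F_s)=P_{t-s}(X_s,\cdot)$ for $s\le t$.
2. A *measurable field* on a Borel set $\Sigma\subset\mathbf R^d$ is a family of realizations $X(x)$ from $x\in\Sigma$, all on one filtered space, such that $(\omega,x)\mapsto X_t(x)$ is $\mathcal F\otimes\mathcal B(\Sigma)$-measurable for each $t$.
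3. A *stochastic flow* consists of sigma-algebras $\mathcal F_{s,t}$ and $\mathcal F_{s,t}\otimes\mathcal B(\mathbf R^d)$-measurable maps $\varphi_{s,t}$, $0\le s\le t$. We require that $\mathcal F_{s,t}$ increases with $[s,t]$ and is independent of $\mathcal F_{0,s}$, that $\varphi_{s,t}(x)$ has law $P_{t-s}(x,\cdot)$, and that $\varphi_{r,t}(x)=\varphi_{s,t}(\varphi_{r,s}(x))$ a.s. for each $x$ and $r\le s\le t$.

**Remark 2.2.** A stochastic flow gives the measurable field $X_t(x)=\varphi_{0,t}(x)$, with $\mathcal F_t=\mathcal F_{0,t}$. Also, every solution of the martingale problem relative to $(\mathcal F_t)$ is a realization [EK86, Theorem 4.4.2]. So the members of a field may be driven by different Wiener processes and may use different square roots of $\sigma\sigma^*$.

**Assumption A$(\rho_1,\rho_2)$.** The coefficients are bounded, the martingale problem is well posed, and there is a constant $N_0$ such that, for all $x,x'$,

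$$|b(x)-b(x')|\le N_0\rho_1(|x-x'|),\qquad|\sigma(x)-\sigma(x')|\le N_0\rho_2(|x-x'|).$$

In the examples we write $x=(s,y)\in\mathbf R\times\mathbf R^{d-1}$. The coordinate $s$ moves with unit speed and is called the *clock*. The $y$-component of $X$ is denoted by $Y$.

**Theorem 2.3.** *Let $\rho_1,\rho_2$ be moduli with $I(\rho_1,\rho_2)<\infty$, and let $\varepsilon\in(0,1)$. Put $d=3$ if $\int_0^1dr/\rho_1(r)<\infty$, and $d=5$ otherwise. There are coefficients on $\mathbf R^d$ that satisfy Assumption A$(\rho_1,\rho_2)$, are $C^\infty$ outside a discrete set, and have the following properties.*

1. *There are a non-empty open set $U$ and $T,c_0>0$ such that any two realizations on a common filtered space, from points of $U$ with different clocks, satisfy*
$$\mathbf P(|Y_T-Y'_T|\ge c_0)\ge1-\varepsilon.$$
2. *There is no measurable field on any Borel set on which the clock takes uncountably many values. In particular, there is none on any set of positive Lebesgue measure, and there is no stochastic flow.*
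3. *If $d=3$, the equation has the form $dY=\bar b(s,Y)\,dt+\varsigma(s)\,dW$ with a smooth periodic scalar function $\varsigma$, and the law of $Y_T$ is the same for all starting points in $U$.*

A change of variables gives an example with additive noise.

**Corollary 2.4.** *Let $\int_0^1dr/\rho_1(r)<\infty$. There is an equation $dX=b(X)\,dt+\sigma_0\,dW$ in $\mathbf R^5$, with a constant matrix $\sigma_0$ and a drift of linear growth that locally has modulus $N\rho_1$, whose martingale problem is well posed and which has no measurable field on any set of positive measure.*

We now state the characterization.

**Theorem 2.5.** *Let $\rho_1,\rho_2$ be moduli. Assume that $d\ge5$, or that $d\ge3$ and $\rho_2(r)=r$. The following are equivalent.*

1. *$I(\rho_1,\rho_2)=\infty$.*
2. *Every diffusion in $\mathbf R^d$ satisfying Assumption A$(\rho_1,\rho_2)$, for any $d'$, has a stochastic flow.*
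3. *Every such diffusion has a measurable field on some set of positive Lebesgue measure.*

**Remark 2.6.** If $\rho_1(r)=r\log^p(1/r)$ and $\rho_2(r)=r\log^q(1/r)$ near $0$, with $p,q\ge0$, then (1.3) means $p\le1$ and $q\le\frac12$. So the counterexamples can be Hölder continuous of every order below one. They are degenerate, and for additive noise with bounded drift this is unavoidable [Ve81]. We do not treat $d\le2$, nor $d=3,4$ when $I(\rho_1,\rho_2)<\infty=\int_0^1dr/\rho_1(r)$.

## 3 Proof of main theorems

After the sufficiency of (1.3), we build a smooth equation on the time interval $(-\infty,0]$ that imitates a finite-state chain, and we show that it has at most one entrance law. Convergence of the integral (1.3) lets us compress this equation into a finite time interval. Finally, we compare two realizations whose clocks differ.

Throughout, for $u\in\mathbf R$,

$$\lambda_1^0(u)=e^{-u}\rho_1(e^u),\qquad\lambda_2^0(u)=e^{-2u}\rho_2(e^u)^2.$$

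The logarithms of these functions, and of their sum, are 2-Lipschitz. Moreover, $I(\rho_1,\rho_2)=\int_{-\infty}^0du/(\lambda_1^0+\lambda_2^0)$.

### 3.1 Sufficiency of the integral condition

Let $I(\rho_1,\rho_2)=\infty$. We include the proof of pathwise uniqueness because we do not assume that $\rho_2(r)^2/r$ is concave.

Let $\tilde\lambda$ be the smoothing of $\lambda_1^0+\lambda_2^0$ from Lemma 4.3, and put $\kappa(r)=r\tilde\lambda(\log r)$. Then $\kappa$ is comparable to $\rho_1+\rho_2^2/r$, and $|\kappa'|\le N\kappa/r$. Take a smooth $\psi$ with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set

$$f_\delta(x)=\int_0^{|x|}\frac{\psi(r/\delta)}{\kappa(r)}\,dr.$$

The gradient of $f_\delta$ is bounded. With $r=|x|$, we have $|\nabla f_\delta|\le1/\kappa(r)$ and $|\nabla^2f_\delta|\le N/(r\kappa(r))$, uniformly in $\delta$. If $X,X'$ solve (1.1) with the same $x$ and $W$, Itô's formula therefore gives $\mathbf Ef_\delta(X_t-X_t')\le Nt$. As $\delta\downarrow0$, $f_\delta(x)\to\infty$ for $x\ne0$. By Fatou's lemma, $X_t=X'_t$ a.s.

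We now use Kallenberg's form of the Yamada–Watanabe theorem [Ka96]. If weak existence and pathwise uniqueness hold from every point, then solutions are strong, and there is one Borel map $\Phi$ such that every solution, with any initial law, equals $\Phi(X_0,W)$ a.s. Integrating out the increments of $W$ after time $t$ gives Borel maps $\Phi_t$ with $X_t=\Phi_t(X_0,W|_{[0,t]})$ a.s.

Let $\mathcal F_{s,t}$ be generated by the increments of $W$ on $[s,t]$, and put

$$\varphi_{s,t}(x)=\Phi_{t-s}\big(x,(W_{s+r}-W_s)_{r\le t-s}\big).$$

A solution restarted at time $s$ is again a solution, which gives the composition rule. Hence $\varphi$ is a stochastic flow.

### 3.2 An equation in logarithmic time

From now on $I(\rho_1,\rho_2)<\infty$. Let $\lambda_i$ be the smoothing of $\min(\lambda_i^0,1+u^2)$ from Lemma 4.3. We treat two cases together.

- **Case I:** $\int_0^1dr/\rho_1<\infty$. Redefine $\lambda_2=0$, and put $\mathbf K=\mathbf R$, $\mathsf r(z)=z$, $O=(-1,1)^2$.
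- **Case II:** $\int_0^1dr/\rho_1=\infty$. Put $\mathbf K=\mathbf C$, $\mathsf r(z)=(|z_1|,|z_2|)$, $O=(0,1)^2$.

Here $z=(z_1,z_2)\in\mathbf K^2=\mathbf R^{d-1}$, and we write $\|z\|=\max(|z_1|,|z_2|)$. The map $\mathsf r$ is 1-Lipschitz and commutes with positive dilations. For almost every $z$ with $\|z\|<1$, we have $\mathsf r(z)\in O$.

Put $\lambda=\lambda_1+\lambda_2$ and $\theta=\lambda_2/\lambda$. In both cases,

$$\lambda_i\le N\lambda_i^0,\qquad\lambda\le N(1+u^2),\qquad|\lambda_i^{(j)}|\le N_j\lambda_i,\qquad\int_{-\infty}^0\frac{du}{\lambda}<\infty. \tag{3.1}$$

In Case II, $\lambda_1$ is bounded below on $(-\infty,0]$ and $1/\lambda_1$ is not integrable there. Since $1/\lambda_1=1/\lambda+\theta/\lambda_1$,

$$\int_{-\infty}^0\theta\,du=\infty\qquad\text{in Case II.} \tag{3.2}$$

**Labels.** Fix an integer $m_0\ge\max(32,20/\varepsilon)$. For $n\ge0$, put

$$m_n=2^nm_0,\qquad\eta_n=1/m_n,\qquad K_n=m_n^5,\qquad A_n=[K_n]\times[m_n].$$

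We regard the sets $A_n$ as disjoint. For $n\ge1$, Lemma 4.1 assigns to each $a\in A_n$ a function $h_a:[K_{n-1}]\to[m_{n-1}]$. Let $\Gamma_a\subset A_{n-1}$ be its graph and $Q_n(a,\cdot)$ the uniform law on $\Gamma_a$. Then

$$Q_n(a',\Gamma_a)\le4\eta_n\qquad\text{for }a\ne a'. \tag{3.3}$$

For each $n\ge0$, choose distinct points $p_a\in(0,\frac12)^2$, $a\in A_n$. Let $\Delta_n<1$ be the least distance between them. Let $G$ be a standard Gaussian vector in $\mathbf R^{d-1}$, and choose $\beta_n\in(0,\eta_n]$ with

$$\mathbf P(\beta_n|G|\ge\Delta_n/20)\le\eta_n. \tag{3.4}$$

Put $\delta_n=\min(\Delta_n/4,\eta_n\beta_n)$. The *label* $\mathsf a_n(z)$ is the element $a\in A_n$ with $|\mathsf r(z)-p_a|<\delta_n$, if there is one. Otherwise it is an extra symbol $\dagger$.

**Maps.** For $n\ge1$, write $R_n(z)=\mathsf r(e^{-1}z+\beta_nG)$. The densities of the first coordinate of $R_n(z)$, $\|z\|\le2$, form a compact subset of $L^1(\mathbf R)$. As $M\to\infty$, the indicator of $\{t:\lfloor Mt\rfloor\equiv j \bmod K_{n-1}\}$ converges weakly-$*$ to $1/K_{n-1}$. Thus, for some $M_n$, the function

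$$\xi_n(r)=\lfloor M_nr_1\rfloor \bmod K_{n-1}$$

has the property that

$$\text{the law of }\xi_n(R_n(z))\text{ is within }\eta_n\text{ of uniform for all }\|z\|\le2. \tag{3.5}$$

For $r\in\mathbf R^2$, let $\alpha_n(r)\in A_n$ minimize $|r-e^{-1}p_a|$, with ties broken in a fixed order. Define

$$F_n(r)=\big(\xi_n(r),\,h_{\alpha_n(r)}(\xi_n(r))\big)\in A_{n-1}.$$

Apply Lemma 4.2 to $r\mapsto2p_{F_n(2r)}$. We obtain a field $V_n\in C_c^\infty((0,1)\times O;\mathbf R^2)$, with time-one map $\Psi_n$, for which

$$E_n=\{r\in O:|\tfrac12\Psi_n(r/2)-p_{F_n(r)}|\ge\delta_{n-1}\}$$

has measure as small as we please. On $O$, the density of $R_n(z)$ is bounded uniformly in $z$. So we can arrange that

$$\mathbf P(R_n(z)\in E_n)\le\eta_n\qquad\text{for all }z. \tag{3.6}$$

**The equation.** Fix the following smooth functions.

- $\gamma_0$ has compact support in $(0,1)$, and $\int_0^1e^{2(u-1)}\gamma_0(u)^2du=1$.
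- $\chi_0$ has values in $[0,1]$, vanishes on a neighbourhood of $(-\infty,0]$, equals $1$ on $[1,\infty)$, and $\int_0^1(1-\chi_0^2)\,du=\log2$.
- $g(z)=g_0(|z_1|)g_0(|z_2|)$, where $g_0$ has values in $[0,1]$, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$.

Put $u_0=0$ and $u_n=u_{n-1}-L_n-3$, with $L_n\ge1$ chosen below. On $[u_n,u_{n-1}]$, define

$$\gamma(u)=\beta_n\gamma_0(u-u_n),\qquad\chi(u)=\chi_0(u-u_n-1)\chi_0(u_{n-1}-u),$$

$$V(u,r)=L_n^{-1}V_n\big((u-u_n-2)/L_n,\,r\big).$$

On $J_n=[u_n+2,u_{n-1}-1]$ we have $\chi=1$, and $V$ vanishes outside the intervals $J_n$.

Choose $L_1,L_2,\dots$ successively and large enough for the following to hold. In Case I, $V$ and its first derivatives are bounded by $\frac12$. In Case II, the same is true of $V^j/r_j$, $j=1,2$. In Case II we also require that two independent Gaussian variables with variances at least $\int_{J_n}\theta\,du$, reduced modulo $2\pi$, have joint law within $\eta_n$ of uniform. This is possible by (3.2).

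In Case I, set $v=\chi^2g^2z+V(u,z)$ and $q=0$. In Case II, set

$$c_j=\chi g\sqrt{1+V^j(u,\mathsf r(z))/|z_j|},\qquad v_j=c_j^2z_j,\qquad q_j=i\sqrt2\,c_jz_j,$$

where the quotient is $0$ outside the support of $V$. In both cases $v$ and $q$ are smooth and vanish for $\|z\|\ge2$. They are bounded on $(-\infty,0]\times\mathbf K^2$, together with their first derivatives. Consider

$$dZ_j=\big(-Z_j+(1-\theta)v_j(u,Z)\big)du+\sqrt\theta\,q_j(u,Z)\,dB^j_u+\gamma\,dW^j_u,\qquad j=1,2. \tag{3.7}$$

Here $B^j$ and $W^j$ are independent standard Wiener processes with values in $\mathbf R$ and $\mathbf K$, respectively. Let $\Pi_n(z,\cdot)$ be the law of $Z_{u_{n-1}}$ when $Z_{u_n}=z$.

On $[u_n,u_n+1]$ we have $v=q=0$, so

$$Z_{u_n+1}=e^{-1}z+\beta_nG.$$

On $[u_n+1,u_{n-1}]$ we have $\gamma=0$, and $R=\mathsf r(Z)$ solves the ordinary differential equation

$$\dot R=(\chi^2g(R)^2-1)R+V(u,R). \tag{3.8}$$

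This is immediate in Case I. In Case II, a zero coordinate stays at zero, and otherwise Itô's formula gives

$$d\log Z_j=(c_j^2-1)\,du+i\sqrt{2\theta}\,c_j\,dB^j, \tag{3.9}$$

whose real part yields (3.8).

Equation (3.8) leaves $O$ forward invariant. Each of the two unit intervals next to $J_n$ multiplies points of $O$ by $\frac12$. Thus $r\in O$ is carried to $\frac12\Psi_n(r/2)$. Outside $O$, the norm $\|R\|$ does not increase. Therefore

$$(\|Z_{u_{n-1}}\|-1)^+\le e^{-1}(\|z\|-1)^++\beta_n|G|. \tag{3.10}$$

**Lemma 3.1.** *Let $n\ge1$.*

1. *If $\|z\|\le2$, the law of $\mathsf a_{n-1}$ under $\Pi_n(z,\cdot)$ is within $3\eta_n$ of a law on $A_{n-1}$ whose atoms have mass at most $1/K_{n-1}$.*
2. *If $\mathsf a_n(z)=a\ne\dagger$, that law is within $3\eta_n$ of $Q_n(a,\cdot)$.*
3. *If $\mathsf a_n(z)=\mathsf a_n(z')\ne\dagger$, then $d_{TV}(\Pi_n(z,\cdot),\Pi_n(z',\cdot))\le5\eta_n$.*

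*Proof.* Every point with a label in $A_n$ has $\|z\|\le2$. For $\|z\|\le2$, consider the event

$$\{\beta_n|G|<\Delta_n/20,\ R_n(z)\notin E_n\}.$$

By (3.4) and (3.6), it has probability at least $1-2\eta_n$. On this event $R_n(z)\in O$ a.s., since $2/e+1/20<1$. Hence $\mathsf a_{n-1}(Z_{u_{n-1}})=F_n(R_n(z))$.

Replace the first marginal of the law of $F_n(R_n(z))$ by the uniform law, keeping the conditional law of the second coordinate. By (3.5), this changes the law by at most $\eta_n$, which proves (1).

If $\mathsf a_n(z)=a$, then on the same event

$$|R_n(z)-e^{-1}p_a|<\frac{\Delta_n}{4e}+\frac{\Delta_n}{20}<\frac{\Delta_n}{2e}.$$

Thus $\alpha_n(R_n(z))=a$, and (2) follows from (3.5).

For (3), note that $e^{-1}|\mathsf r(z)-\mathsf r(z')|\le\delta_n\le\eta_n\beta_n$. Two Gaussian laws with covariance $\beta_n^2I$ and means this close are within $\eta_n$. This settles Case I.

In Case II, the law of $R_n(z)$ depends only on $\mathsf r(z)$. So the same estimate and (3.8) show that the two laws of $\mathsf r(Z_{u_{n-1}})$ are within $\eta_n$. Now condition on $Z_{u_n+1}$ and suppose that $R_n(z)\in O$, which fails with probability at most $\eta_n$. Then the $c_j$ are deterministic along the path, and $2c_j^2\ge1$ on $J_n$. By (3.9) and the choice of $L_n$, the final pair of arguments is within $\eta_n$ of uniform.

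Hence $\Pi_n(z,\cdot)$ is within $2\eta_n$ of its average over rotations of the two coordinates. The same holds for $z'$, and the two averages are within $\eta_n$. ∎

### 3.3 Uniqueness of the entrance law

An *entrance law* is a sequence $(\nu_n)_{n\ge0}$ of probability measures on $\mathbf K^2$, with uniformly bounded first moments, such that $\nu_{n-1}=\nu_n\Pi_n$.

**Proposition 3.2.** *There is at most one entrance law. It satisfies $\nu_n(\|z\|>2)\to0$ and $\nu_n(\mathsf a_n=\dagger)\to0$.*

*Proof.* The numbers $e_n=\int(\|z\|-1)^+d\nu_n$ are bounded, and (3.10) gives $e_{n-1}\le e^{-1}e_n+2\beta_n$. Taking upper limits, we get $e_n\to0$. Thus $\nu_n(\|z\|>2)\to0$.

Start at time $u_{n+2}$ from a point with $\|z\|\le2$. By Lemma 3.1(1) and (2), the law of the label at time $u_n$ is within $3\eta_{n+2}+3\eta_{n+1}$ of $\mu Q_{n+1}$, for some law $\mu$ whose atoms have mass at most $1/K_{n+1}\le m_n^{-2}$. By Lemma 4.1(2), $\mu Q_{n+1}$ is within $m_n^{-1/2}$ of the uniform law on $A_n$. So the law of $\mathsf a_n$ under $\nu_n$ is within $o(1)$ of uniform on $A_n$. In particular, $\nu_n(\mathsf a_n=\dagger)\to0$.

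Let $(\nu_n')$ be another entrance law. We can couple $\nu_n$ and $\nu_n'$ so that, with probability $1-o(1)$, the labels agree and differ from $\dagger$. Lemma 3.1(3) then gives $d_{TV}(\nu_{n-1},\nu'_{n-1})\to0$. Markov kernels do not increase $d_{TV}$, so $\nu_k=\nu_k'$ for every $k$. ∎

### 3.4 Passing to a finite time interval

By (3.1), $\mathsf s(u)=\int_{-\infty}^udu'/\lambda(u')$ is finite. Put $S=\mathsf s(0)$, and let $\mathsf u:(0,S]\to(-\infty,0]$ be the inverse function. Then $\mathsf u'=\lambda(\mathsf u)$.

The state of our diffusion is $(s,y)\in\mathbf R\times\mathbf K^2$, with $ds=dt$. The coefficients are periodic in $s$, with period interval $[-S-2,S+1)$. For $0<|s|<S$, write $u=\mathsf u(|s|)$ and $Z=e^{-u}Y$, and evaluate $\lambda$, $\lambda_i$ and $\gamma$ at $u$. The equation for $Y$ has three phases.

For $-S-2<s<-S-1$,

$$dY=\gamma_0(s+S+2)\,dW. \tag{3.11}$$

For $-S<s<0$, with $\bar\chi=\chi_0(-u)$ and a further real Wiener process $B^0$,

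$$dY=e^u\big[-2\lambda_1\bar\chi^2g(Z)^2Z\,dt+2\sqrt{\lambda_2}\,\bar\chi g(Z)Z\,dB^0\big]. \tag{3.12}$$

For $0<s<S$,

$$dY_j=e^u\big[\lambda_1v_j(u,Z)\,dt+\sqrt{\lambda_2}\,q_j(u,Z)\,dB^j+\sqrt\lambda\,\gamma\,dW^j\big]. \tag{3.13}$$

At all other clock values in the period interval, $dY=0$. In the last phase $du=\lambda\,dt$, so $Z$, as a function of $u$, solves (3.7).

**Lemma 3.3.** *These coefficients satisfy Assumption A$(\rho_1,\rho_2)$. They are smooth outside $(2S+3)\mathbf Z\times\{0\}$.*

*Proof.* By (3.1), the $j$-th derivative in $s$ of $e^u\sqrt\lambda\,\gamma$ is at most $N_je^u\lambda^{j+1/2}$ in absolute value. This tends to $0$ as $s\downarrow0$. Hence the coefficient $\varsigma(s)$ of $dW$ is smooth and periodic. In particular, it has modulus $N\rho_2$.

Every other non-constant coefficient has, for $0<|s|<S$, the form

$$f(s,y)=e^u\Lambda(u)\,\phi_\pm(u,e^{-u}y),$$

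where $\pm$ is the sign of $s$, and $(\Lambda,\rho)$ is $(\lambda_1,\rho_1)$ for the drift and $(\sqrt{\lambda_2},\rho_2)$ for the noise. The functions $\phi_\pm$ are smooth and bounded in $C^1$. They vanish for $\|z\|\ge2$ and for $u$ near $0$. So, within one period, $f$ is smooth away from the origin.

Let $\zeta(s)=e^{\mathsf u(|s|)}$ for $0<|s|<S$. Put $\zeta(0)=0$, put $\zeta=1$ on the rest of the period, and extend periodically. Since $\lambda e^u$ is bounded for $u\le0$, the function $\zeta$ is Lipschitz. By (3.1), $|\Lambda'|\le N\Lambda$ and $\Lambda\le N\rho(\zeta)/\zeta$. Therefore

$$|f|\le N\rho(\zeta),\qquad|\nabla f|\le N(1+\lambda e^u)\Lambda\le N\rho(\zeta)/\zeta.$$

Lemma 4.4 shows that $f$ has modulus $N\rho$.

Weak solutions exist because the coefficients are bounded and continuous [SV79, Section 6.1]. Regular conditional laws of a solution at a fixed time again solve the martingale problem. It is therefore enough to prove uniqueness in law up to the next time that the clock reaches a multiple of the period.

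If the starting point is not singular, the path meets no singular point before that time. Pathwise uniqueness then follows by localization, and it extends to that time by continuity.

By periodicity, it remains to consider a solution from $(0,0)$. For $t\le S$, equation (3.13) and the substitution $du=\lambda\,dt$ give

$$\mathbf E|Y_t|\le N\int_{-\infty}^{\mathsf u(t)}e^u\,du+N\Big(\int_{-\infty}^{\mathsf u(t)}e^{2u}\,du\Big)^{1/2}\le Ne^{\mathsf u(t)}.$$

Hence the laws of $e^{-u_n}Y_{\mathsf s(u_n)}$ form an entrance law, which is unique by Proposition 3.2. By the preceding paragraph, it determines the law of the solution from time $\mathsf s(u_n)$ to the end of the period. Letting $n\to\infty$ completes the proof. ∎

**Lemma 3.4.** *From a point $(s,y)$ with $-S-1\le s\le-S$, the diffusion passes through $(0,0)$ with probability at least $1-\sqrt{2\|y\|}$. From any point with $s\le-S-2$, it does so with positive probability.*

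*Proof.* In phase (3.12), use the time $\tau=-u$, which runs from $0$ to $\infty$. As long as $\|Z\|\le1$, we have $Z=\mathcal E_\tau y$, where $\mathcal E_0=1$ and

$$d\log\mathcal E=(1-2\bar\chi^2)\,d\tau+2\sqrt\theta\,\bar\chi\,d\tilde B$$

for a Wiener process $\tilde B$. The relative drift of $\mathcal E^{1/2}$ is

$$\tfrac12(1-2\bar\chi^2)+\tfrac12\theta\bar\chi^2\le\tfrac12(1-\bar\chi^2).$$

The right-hand side has total integral $\frac12\log2$. By the maximal inequality for positive supermartingales, $\|Z\|$ reaches $1$ with probability at most $\sqrt{2\|y\|}$. Otherwise $\|Y\|\le e^u\to0$ as $s\uparrow0$.

For the second assertion, phase (3.11) gives $Y$ a positive density when the clock equals $-S-1$. ∎

### 3.5 Separating two realizations (Proof of Theorem 2.3)

Put $c_0=\Delta_0/2$.

**Proposition 3.5.** *Let $X,X'$ be realizations on a common filtered space, with initial clocks $s'<s<0$. Put $H=\{Y_{-s}=0\}$ and $H'=\{Y'_{-s'}=0\}$. Then*

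$$\mathbf P\big(|Y_{S-s}-Y'_{S-s'}|\ge c_0\big)\ge\mathbf P(H\cap H')-\frac\varepsilon2\,\mathbf P(H).$$

*Proof.* Put $t_n=\mathsf s(u_n)-s$ and $t_n'=\mathsf s(u_n)-s'$, so that $t_n<t_n'$. Let $Z_n=e^{-u_n}Y_{t_n}$ and $a_n=\mathsf a_n(Z_n)$. Define $Z_n'$ and $a_n'$ in the same way from $Y'_{t_n'}$.

Given $\mathcal F_{t_n}$, the law of $Z_{n-1}$ is $\Pi_n(Z_n,\cdot)$. Given $\mathcal F_{t_n'}$, the law of $Z'_{n-1}$ is $\Pi_n(Z_n',\cdot)$. Conditionally on $H$, the variable $Z_n$ has the law $\nu_n$ of Proposition 3.2, and so does $Z_n'$ conditionally on $H'$. Set

$$D_n=H\cap H'\cap\{a_n\ne\dagger,\ a_n'\ne\dagger,\ a_n\ne a_n'\}\in\mathcal F_{t_n'}.$$

*The labels differ at the start.* For large $n$ we have $t_n<-s'<t'_{n+1}$, so $a_n$ is $\mathcal F_{t'_{n+1}}$-measurable. On $\{\|Z'_{n+1}\|\le2\}$, Lemma 3.1(1) gives

$$\mathbf P\big(a_n'\in\{\dagger,a_n\}\,\big|\,\mathcal F_{t'_{n+1}}\big)\le3\eta_{n+1}+1/K_n.$$

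Together with Proposition 3.2, this shows that $\mathbf P(D_n)\to\mathbf P(H\cap H')$.

*They continue to differ.* Suppose that $D_n$ occurs, that $a_{n-1}\in\Gamma_{a_n}$, and that $a'_{n-1}\in\Gamma_{a_n'}\setminus\Gamma_{a_n}$. Then $D_{n-1}$ occurs. Conditioning on $\mathcal F_{t_n}$ and using Lemma 3.1(2), we get

$$\mathbf P(H,\ a_n\ne\dagger,\ a_{n-1}\notin\Gamma_{a_n})\le3\eta_n\mathbf P(H).$$

Both $a_n$ and $a_n'$ are $\mathcal F_{t_n'}$-measurable. Conditioning on this sigma-algebra and using Lemma 3.1(2) and (3.3), we get

$$\mathbf P(D_n,\ a'_{n-1}\notin\Gamma_{a_n'}\setminus\Gamma_{a_n})\le7\eta_n\mathbf P(H).$$

Thus $\mathbf P(D_{n-1})\ge\mathbf P(D_n)-10\eta_n\mathbf P(H)$. Since $10\sum_{n\ge1}\eta_n=10/m_0\le\varepsilon/2$,

$$\mathbf P(D_0)\ge\mathbf P(H\cap H')-\frac\varepsilon2\mathbf P(H).$$

Finally, $Z_0=Y_{S-s}$ and $Z_0'=Y'_{S-s'}$. On $D_0$ these points are at distance at least $\Delta_0-2\delta_0\ge c_0$. ∎

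*Proof of Theorem 2.3.* Regularity and well-posedness are given by Lemma 3.3.

(1) Take $U=(-S-1,-S)\times\{\|y\|<\varepsilon^2/32\}$ and $T=2S+1$. From $(s,y)\in U$, the clock at time $T$ lies in $(S,S+1)$, so $Y_T=Y_{S-s}$ a.s. By Lemma 3.4, $\mathbf P(H\cap H')\ge1-\varepsilon/2$. Now apply Proposition 3.5.

(2) Suppose that such a field exists. Choose an uncountable set $\Sigma'$ of starting points whose clocks are distinct and bounded above. After a shift by a multiple of the period, all these clocks are at most $-S-2$. For $x=(s,y)\in\Sigma'$, put $H_x=\{Y_{-s}(x)=0\}$. By Lemma 3.4, we may pass to an uncountable subset on which $\mathbf P(H_x)\ge p$ for some $p>0$.

Every $\mathcal F\otimes\mathcal B$-measurable function is $\mathcal G\otimes\mathcal B$-measurable for some countably generated $\mathcal G\subset\mathcal F$. So there is one such $\mathcal G$ for which all $X_t(x)$ with rational $t$ are $\mathcal G$-measurable. A realization has the finite-dimensional laws of the diffusion and is therefore continuous in probability. Hence each pair $(\mathbf 1_{H_x},Y_{S-s}(x))$ is a.s. equal to a $\mathcal G$-measurable random vector.

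These vectors lie in a space that is separable for convergence in probability. So there are $x,x'\in\Sigma'$, with clocks $s'<s$, such that

$$\mathbf P(H_x\triangle H_{x'})<p/4,\qquad\mathbf P\big(|Y_{S-s}(x)-Y_{S-s'}(x')|\ge c_0\big)<p/4.$$

By Proposition 3.5, the last probability is at least $\frac12\mathbf P(H_x)-p/4\ge p/4$. This is a contradiction. The assertion about flows follows from Remark 2.2.

(3) In Case I we have $\lambda_2=0$, so the only noise term is $\varsigma(s)\,dW$. Phase (3.12) is then deterministic, and by Lemma 3.4 every solution from $U$ passes through $(0,0)$. Hence $Y_T$ has law $\nu_0$. ∎

### 3.6 Consequences (Proofs of Corollary 2.4 and Theorem 2.5)

*Proof of Corollary 2.4.* Take the three-dimensional example and adjoin its planar driving Wiener process as a state variable $w$. By Cherny's theorem [Ch02], uniqueness in law of $X$ from a deterministic point implies uniqueness in law of $(X,W)$. So the enlarged martingale problem is well posed.

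In the coordinates $(s,\tilde y,w)$, with $\tilde y=y-\varsigma(s)w$, the equation becomes

$$ds=dt,\qquad d\tilde Y=\big[\bar b(s,\tilde Y+\varsigma(s)w)-\varsigma'(s)w\big]dt,\qquad dw=dW.$$

This has the required form. Suppose that it has a measurable field on a set of positive measure. Return to the coordinates $(s,y,w)$, fix an initial value of $w$ whose section has positive measure, and discard the $w$-component. The result is a measurable field that contradicts Theorem 2.3(2). ∎

*Proof of Theorem 2.5.* Section 3.1 shows that (1) implies (2), and Remark 2.2 shows that (2) implies (3).

Suppose that (1) fails. If $\rho_2(r)=r$, then $\int_0^1dr/\rho_1<\infty$, because $r\le N\rho_1(r)$ on $[0,1]$. In every case, Theorem 2.3 therefore gives an example of dimension at most $d$. Add coordinates that do not move. By Fubini's theorem, a measurable field on a set of positive measure in $\mathbf R^d$ would give one for the original example. Hence (3) fails. ∎

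## 4 Appendix

### 4.1 Functions with nearly disjoint graphs

Part (2) below is the leftover hash lemma [ILL89], in the form that we need.

**Lemma 4.1.** *Let $m\ge32$, $K=m^5$, and let $A$ have $(2m)^6$ elements. There are functions $h_a:[K]\to[m]$, $a\in A$, whose graphs $\Gamma_a$ and uniform laws $Q(a,\cdot)$ on $\Gamma_a$ have the following properties.*

1. *$Q(a',\Gamma_a)\le m^{-1}+m^{-2}$ for $a\ne a'$.*
2. *If $\mu$ is a law on $A$ whose atoms have mass at most $m^{-2}$, then $\mu Q$ is within $m^{-1/2}$ of the uniform law on $[K]\times[m]$.*

*Proof.* Choose all values $h_a(\xi)$ independently and uniformly. For $a\ne a'$, the number $Q(a',\Gamma_a)$ is an average of $K$ independent Bernoulli variables with mean $1/m$. By Hoeffding's inequality, (1) fails for this pair with probability at most $e^{-2K/m^4}=e^{-2m}$. Since $(2m)^{12}e^{-2m}<1$, some choice satisfies (1).

For this choice and $\nu=\mu Q$,

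$$\sum_{\xi,j}\nu(\xi,j)^2=\frac1K\sum_{a,a'}\mu(a)\mu(a')Q(a',\Gamma_a)\le\frac1K\Big(\frac1m+\frac2{m^2}\Big).$$

By the Cauchy–Schwarz inequality, the distance from $\nu$ to the uniform law is at most $\frac12(Km\sum\nu^2-1)^{1/2}\le m^{-1/2}$. ∎

### 4.2 Approximation of maps by planar flows

**Lemma 4.2.** *Let $O\subset\mathbf R^2$ be an open square, let $F:O\to O$ be Borel with finite range, and let $\delta>0$. There is $V\in C_c^\infty((0,1)\times O;\mathbf R^2)$ whose time-one map $\Psi$ satisfies $|\Psi-F|<\delta$ outside a set of measure less than $\delta$.*

*Proof.* Approximate the level sets of $F$ from inside by compact sets, and surround these by disjoint open subsets of $O$. Apply Vitali's covering theorem in each open set. We obtain finitely many disjoint closed discs $D_i\subset O$ and values $p_i$ of $F$ such that the sets $D_i\cap\{F=p_i\}$ cover $O$ up to measure less than $\delta$. It suffices to move each $D_i$ into the $\delta$-neighbourhood of $p_i$.

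Choose distinct targets in $O$, at distance less than $\delta/2$ from the $p_i$ and different from the centres of the discs. A square with finitely many points removed is connected. Moving one point at a time, we obtain smooth paths $x_i(t)$ in $O$ from the centres to the targets that never collide.

Let $\psi$ be a smooth cutoff that equals $1$ on the unit disc and is supported in the disc of radius $2$. For small $\varrho<\delta/2$, the field

$$\sum_i\dot x_i(t)\,\psi\big((r-x_i(t))/\varrho\big)$$

is supported in $O$ and translates the $\varrho$-discs about the centres along these paths. Precede it by radial fields, supported in slightly enlarged disjoint discs, that contract each $D_i$ into its $\varrho$-disc. A smooth change of time joins the two stages and makes the field vanish near $t=0$ and $t=1$. ∎

### 4.3 Moduli of continuity

**Lemma 4.3.** *Let $\ell:\mathbf R\to(0,\infty)$ have a 2-Lipschitz logarithm. Let $\tilde\ell$ be its convolution with a fixed smooth probability density supported in $[-1,1]$. Then $e^{-2}\ell\le\tilde\ell\le e^2\ell$, and $|\tilde\ell^{(j)}|\le N_j\tilde\ell$ for every $j$.*

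*Proof.* For $|v|\le1$, the ratio $\ell(u-v)/\ell(u)$ lies in $[e^{-2},e^2]$. Integrate against the density and against its derivatives. ∎

**Lemma 4.4.** *Let $\rho$ be a modulus, and let $\zeta:\mathbf R^d\to[0,\infty)$ be $L$-Lipschitz. Suppose that $|f|\le\rho(\zeta)$ everywhere, and that on $\{\zeta>0\}$ the function $f$ is $C^1$ with $|\nabla f|\le\rho(\zeta)/\zeta$. Then*

$$|f(x)-f(x')|\le2(1+L)\rho(|x-x'|).$$

*Proof.* Put $h=|x-x'|>0$. If $\zeta\ge h$ on the segment from $x$ to $x'$, then $|\nabla f|\le\rho(h)/h$ there, and the claim follows. Otherwise $\zeta\le(1+L)h$ at both endpoints, so $|f(x)|+|f(x')|\le2(1+L)\rho(h)$. ∎
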